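\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\res}{\mathrm{res}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}

\title[Sharp Kernel Regularity for Schr\"odinger Propagators]{Schr\"odinger Propagators in Local Spectral Barron Spaces: Sharp Kernel Regularity and a Question of Simon}
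\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integral kernel of the unitary group $\ee^{-\ii t(-\Delta+V)}$ on $\bR^d$ for bounded potentials.
A question going back to Simon asks whether this kernel, like the heat kernel, is continuous for $t\neq0$ whenever $V$ belongs to the Kato class.
We show that the answer is negative in every dimension, and we determine the exact H\"older regularity under which it becomes positive.
If $V\in C_b^\alpha(\bR^d)$ with $\alpha>d-1$, then the kernel is jointly continuous and obeys the free dispersive bound on bounded time intervals.
No decay or smallness is assumed, and the condition is one derivative weaker than the one furnished by the Sj\"ostrand class.
The proof estimates a local spectral Barron norm of the solution by means of a normal form and a phase-space weight adapted to elastic collisions.

At the endpoint, frequency-localized packets yield smooth potentials, vanishing at infinity together with their first $d-1$ derivatives, for which the kernel at any prescribed countable set of nonzero times is unbounded on every open set.
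For $d\geq3$, there are smooth potentials vanishing at infinity for which it is not even a measure on any open set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem and analytic motivation}

We study the Schr\"odinger initial-value problem
\begin{equation}\label{eq:pde}
\begin{cases}
\ii\partial_t\psi=-\Delta\psi+V\psi, & \text{in }\bR\times\bR^d,\\
\psi(0,\cdot)=\phi, & \text{in }\bR^d,
\end{cases}
\end{equation}
where $d\geq1$ and $V=V(x)$ is real-valued.
Write $U_V(t):=\ee^{-\ii t(-\Delta+V)}$, and let $K_V(t,x,y)$ be the Schwartz kernel of $U_V(t)$.
In general, $K_V(t,\cdot,\cdot)$ is only known to be a tempered distribution, whereas
$$
K_0(t,x,y)=(4\pi\ii t)^{-d/2}\ee^{\ii|x-y|^2/(4t)}.
$$

If $V$ lies in the Kato class, which contains all bounded functions, then the semigroup $\ee^{-t(-\Delta+V)}$ has a bounded, jointly continuous kernel.
This is proved in Simon's survey \cite{Simon}, where the corresponding problem for the unitary group is raised; see also Yajima \cite{Yajima98}.
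We consider the problem in the form
\begin{equation}\label{eq:question}
V\text{ is in the Kato class}
\qquad\overset{?}{\Longrightarrow}\qquad
K_V(t,\cdot,\cdot)\text{ is bounded and continuous for }t\neq0.
\end{equation}
A much weaker version asks only for a locally integrable kernel.
A quantitative version asks for which $\alpha$ the conclusion holds throughout the space $C_b^\alpha(\bR^d)$ of functions with bounded H\"older norm of order $\alpha$.
The results for the Sj\"ostrand class \cite{CGNR,NT} give the sufficient condition $\alpha>d$.

The negative and positive directions present different obstacles.
A point source contains arbitrarily large momenta, so $K_V(t,x,y)$ receives reflections from arbitrarily distant parts of the potential.
These reflections can be made to interfere constructively in the first Born term.
However, the remaining terms are then not controlled in the supremum norm, and they might cancel the first one.
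In the positive direction, a $C_b^\alpha$ potential transfers momentum $k$ with amplitude at most $(1+|k|)^{-\alpha}$, which is not integrable when $\alpha\leq d$.
Conservation of energy should confine $k$ to a sphere, where integrability requires only $\alpha>d-1$.
This sphere depends on the incoming momentum, and one must rule out focusing after repeated collisions.

Our starting point is the work of Choi, Lim, Seo, Sim, and Song \cite{CLSSS} on parabolic equations in spectral Barron spaces.
They obtain regularity by dividing by the symbol of the equation in a Fourier-$L^1$ norm, and they disprove an endpoint estimate by letting disjoint frequency packets accumulate at one observation time.
We show that counterparts of these two mechanisms for \eqref{eq:pde} meet exactly at $\alpha=d-1$.

\subsection{Main results}\label{sec:main}

The answer to \eqref{eq:question} is Theorem~\ref{thm:failure}, and the sharp threshold is Corollary~\ref{cor:threshold}.
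We begin with the positive results.

We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $d$, on the fixed exponents, and on fixed cutoff functions. Further dependence is indicated when it matters.
Set $\jb{x}:=(1+|x|^2)^{1/2}$, let $B_r(x)$ be the open ball of radius $r$ about $x$, and put $B_r:=B_r(0)$.
Our Fourier transform is $\cF[f](\xi)=\widehat f(\xi):=\int\ee^{-\ii x\cdot\xi}f(x)\dd x$.

Fix a nonnegative $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=1$, and define
$$
\square_pf:=\cF^{-1}\bigl[\varphi(\cdot-p)\widehat f\,\bigr],\qquad p\in\bR^d.
$$
For $\delta\geq0$, the \emph{local spectral Barron norm} of $f$ at the point $x$ is
$$
\|f\|_{\cB^\delta(x)}:=\int_{\bR^d}\jb{p}^\delta|\square_pf(x)|\dd p.
$$
With $g:=\cF^{-1}[\varphi]$, we have $|\square_pf(x)|=|\cF[g(x-\cdot)f](p)|$, so this is the usual spectral Barron norm of the windowed function $g(x-\cdot)f$.
Potentials are measured by
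$$
\|V\|_\alpha:=\sup_{k\in\bR^d}\jb{k}^\alpha\|\square_kV\|_{L^\infty},
$$
which is a norm of the modulation space $M^\infty_\alpha$.
It is finite on $C_b^\alpha(\bR^d)$; see Lemma~\ref{lem:basic}.
For an integer $\alpha$, the space $C_b^\alpha$ consists of functions with bounded continuous derivatives up to order $\alpha$.

\subsubsection{\textbf{Regularity above the threshold.}}
Since $\|V\|_\alpha$ increases with $\alpha$, there is no loss in assuming $\alpha<d$.

\begin{thm}[Local spectral Barron estimate]\label{thm:barron}
Let $d-1<\alpha<d$ and $0\leq\delta<\alpha-(d-1)$.
Suppose that $V\in L^\infty(\bR^d)$ is real-valued and $\|V\|_\alpha\leq A$.
Then, for all $x,y\in\bR^d$ and $\phi\in C_c^\infty(B_1(y))$,
\begin{equation}\label{eq:barron}
\|U_V(1)\phi\|_{\cB^\delta(x)}\leq C(d,\alpha,\delta,A)\jb{x-y}^\delta\|\phi\|_{L^1}.
\end{equation}
\end{thm}

Scaling and symmetry turn this estimate into a statement about the kernel at all times.

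\begin{corollary}[Continuity and the dispersive bound]\label{cor:kernel}
Under the assumptions of Theorem~\ref{thm:barron}, $K_V$ is a continuous function on $(\bR\setminus\{0\})\times\bR^d\times\bR^d$, and it is locally $\delta$-H\"older continuous in $(x,y)$.
Moreover, for every $T>0$,
\begin{equation}\label{eq:dispersive}
\sup_{x,y\in\bR^d}|K_V(t,x,y)|\leq C(d,\alpha,A,T)|t|^{-d/2},\qquad 0<|t|\leq T.
\end{equation}
\end{corollary}

\subsubsection{\textbf{Failure at and below the threshold.}}
For $m\geq0$, let $\cV^m$ be the space of real-valued $V\in C^\infty(\bR^d)$ such that
$$
\lim_{|x|\to\infty}\jb{x}^{m-|\mu|}\partial^\mu V(x)=0\qquad\text{for every multi-index }\mu.
$$
The seminorms $\sup_x\jb{x}^{m-|\mu|}|\partial^\mu V(x)|$ make $\cV^m$ a Fr\'echet space, in which the compactly supported functions are dense.
Each $V\in\cV^m$ is $o(|x|^{-m})$, and its derivatives of order at most $m$ vanish at infinity.
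A set is called residual if it contains a countable intersection of open dense sets. Such a set is dense by Baire's theorem.

\begin{thm}[Failure of boundedness and of existence of the kernel]\label{thm:failure}
Let $d\geq1$, and let $\mathcal T\subset\bR\setminus\{0\}$ be countable.
\begin{enumerate}
\item[(i)] If $0\leq m\leq d-1$, then for all $V$ in a residual subset of $\cV^m$ and all $t\in\mathcal T$, there is no nonempty open subset of $\bR^{2d}$ on which $K_V(t,\cdot,\cdot)$ is an essentially bounded function.
\item[(ii)] If $0\leq m<d/2-1$, then for all $V$ in a residual subset of $\cV^m$ and all $t\in\mathcal T$, there is no nonempty open subset of $\bR^{2d}$ on which $K_V(t,\cdot,\cdot)$ is a locally finite measure.
\end{enumerate}
\end{thm}

Thus \eqref{eq:question} fails in every dimension, and its weak version fails for $d\geq3$.
Both failures occur for arbitrarily small smooth potentials that vanish at infinity.
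Together with Corollary~\ref{cor:kernel}, the theorem also settles the quantitative version.

\begin{corollary}[The exact H\"older threshold]\label{cor:threshold}
For $d\geq1$ and $\alpha\geq0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha>d-1$.
\item[(b)] For every real-valued $V\in C_b^\alpha(\bR^d)$, the kernel $K_V$ is jointly continuous for $t\neq0$.
\item[(c)] For every real-valued $V\in C_b^\alpha(\bR^d)$, there exist $C,T>0$ such that $\|U_V(t)\|_{L^1\to L^\infty}\leq C|t|^{-d/2}$ for $0<|t|\leq T$.
\end{enumerate}
\end{corollary}

\begin{rem}[Sharpness and scope]
The range of $m$ in Theorem~\ref{thm:failure}(i) is optimal.
Indeed, for $m>d-1$, interpolation between the derivatives of orders $d-1$ and $d$ gives $\cV^m\subset C_b^\alpha$ for some $\alpha>d-1$.
We do not claim that the range in (ii) is optimal, and we do not decide whether every bounded potential has a locally integrable kernel when $d\leq2$.
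The counterexamples come from oscillation at infinity, so they make no assertion about particular singular potentials.
\end{rem}

\subsection{Relation to previous work}

\subsubsection{\textbf{Fundamental solutions for smooth and singular potentials.}}
Fujiwara \cite{Fujiwara} constructed the kernel for short times for smooth potentials of at most quadratic growth, and Zelditch \cite{Zelditch} treated bounded potentials with bounded derivatives of all orders.
Yajima \cite{Yajima96} proved that the kernel is smooth and bounded for subquadratic potentials, and nowhere $C^1$ for superquadratic potentials on the line.
The latter potentials are unbounded at infinity and lie outside the Kato class.
In \cite{Yajima98}, he established boundedness and continuity for a class of singular potentials that includes the Coulomb potential in $\bR^3$.

\subsubsection{\textbf{Fourier transforms of measures and modulation spaces.}}
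If $V$ is the Fourier transform of a finite measure, the kernel is given by the absolutely convergent expansion of It\^o \cite{Ito} and of Albeverio and H{\o}egh-Krohn \cite{AHK}.
Cordero, Gr\"ochenig, Nicola, and Rodino \cite{CGNR} described the propagator for potentials in the Sj\"ostrand class $M^{\infty,1}$, defined by $\int\|\square_kV\|_{L^\infty}\dd k<\infty$.
For this class, Nicola and Trapasso \cite{NT} proved that the Trotter kernels converge locally uniformly to a bounded continuous kernel.
These are the closest precedents for Corollary~\ref{cor:kernel}.
They cover $C_b^\alpha$ and $M^\infty_\alpha$ for $\alpha>d$, and they rely on the algebra property of $M^{\infty,1}$.
Our estimate uses conservation of energy in place of that property.
For background on these spaces, see \cite{Grochenig}.

\subsubsection{\textbf{Dispersive estimates and focusing examples.}}
Global dispersive estimates are known for many decaying potentials; see, for instance, Rodnianski and Schlag \cite{RS}.
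Goldberg and Visan \cite{GV} showed that, for $d>3$, the bound $C|t|^{-d/2}$ can fail as $t\to0$ for compactly supported potentials in $C^\alpha$ with $\alpha<(d-3)/2$.
This is the closest precedent for Theorem~\ref{thm:failure}.
We borrow from it the use of potentials oscillating along confocal ellipsoids and the nonconstructive passage from a Born term to the propagator.
Our ellipsoids recede to infinity, which produces a singular kernel at a fixed time, in all dimensions and with $d-1$ bounded derivatives.
Similar chirps appear as initial data in the dispersive blow-up of Bona and Saut \cite{BS}.

\subsubsection{\textbf{Spectral Barron regularity.}}
Fourier-$L^1$ norms entered neural approximation through Barron's theorem \cite{Barron}.
Regularity in these norms is known for static Schr\"odinger equations \cite{CLLZ} and for electronic eigenfunctions \cite{Yserentant}.
From \cite[Theorem~1.3]{CLSSS} we take the idea of gaining regularity in a Fourier-$L^1$ norm, and our normal form argument parallels its scheme of division by the symbol, homogeneous correction at the initial time, and absorption by damping.
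Our counterexample resembles the packet construction of \cite[Proposition~1.4]{CLSSS}, in which disjoint supports keep the data bounded while each frequency shell makes the same contribution to the solution.

\medskip
\noindent\textit{Position of the present results.}
The Schr\"odinger symbol vanishes on a hypersurface, so division by it leaves a resonant part that has no analogue in \cite{CLSSS}.
The new ingredients are the weight that controls this part and a comparison between the propagator and its first variation that loses less than a logarithm.
We are not aware of an earlier bounded potential whose kernel is locally unbounded, or of a positive result for all of $C_b^\alpha$ with $\alpha\leq d$.

\subsection{Proof strategy}
For Theorem~\ref{thm:barron}, we split the potential into a band-limited part and a small remainder.
A normal form, in the sense of Shatah \cite{Shatah}, removes those interactions with the remainder that change the length of the momentum by more than a constant.
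The other interactions are nearly elastic collisions.
The quantity $|x|^2-4t^2|p|^2$ is unchanged by an elastic collision and is affine in $t$ along a free trajectory.
From it we build a weight that reproduces itself under the Duhamel integral and is integrable in $p$.
Damping then absorbs the band-limited part.

For Theorem~\ref{thm:failure}, we compute the first variation of the kernel at a compactly supported potential.
A perturbation at a distant point $z$ contributes a term of size $|z|^{-1}$ with an explicit phase.
Matching this phase on all dyadic shells up to radius $L$ gives a variation of size $\log L$.
On the other hand, if the kernels were bounded on an open set of potentials, Bernstein's inequality for polynomials would bound the variation by $o(\log L)$.
Baire's theorem completes the proof.

\subsection{Organization}
Section~\ref{sec:calculus} contains the localization and product estimates.
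Section~\ref{sec:weight} introduces the weight and proves its mapping properties.
Section~\ref{sec:regularity} proves Theorem~\ref{thm:barron} and Corollary~\ref{cor:kernel}.
Section~\ref{sec:failure} proves Theorem~\ref{thm:failure} and Corollary~\ref{cor:threshold}.

\section{Local Fourier--Barron Calculus}\label{sec:calculus}

Fix a real, even $\widetilde\varphi\in C_c^\infty(B_2)$ with $\widetilde\varphi=1$ on $B_1$, and set
$$
P_Rf:=\cF^{-1}\bigl[\widetilde\varphi(\cdot/R)\widehat f\,\bigr],
\qquad N:=2d+3,\qquad \kappa(x):=\jb{x}^{-N}.
$$
Note that $\kappa*\kappa\lesssim\kappa$.
The operators $\square_p$ and $P_R$ are bounded on $L^\infty$, uniformly in $p$ and $R$.
For $f\in L^2$, we have $\|\square_pf\|_{L^\infty}\lesssim\|f\|_{L^2}$ and
\begin{equation}\label{eq:reconstruction}
f=\lim_{R\to\infty}\int_{B_R}\square_pf\dd p\quad\text{in }L^2,
\qquad
\int_{\bR^d}\|\square_pf\|_{L^2}^2\dd p=\|\varphi\|_{L^2}^2\|f\|_{L^2}^2.
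\end{equation}
For real $V\in L^\infty$ and $t>0$, put $V_t(x):=tV(\sqrt t\,x)$.
Rescaling \eqref{eq:pde} and taking complex conjugates and adjoints give
\begin{equation}\label{eq:symmetries}
K_V(t,x,y)=t^{-d/2}K_{V_t}\Bigl(1,\frac{x}{\sqrt t},\frac{y}{\sqrt t}\Bigr),
\qquad
K_V(t,x,y)=K_V(t,y,x)=\overline{K_V(-t,x,y)}.
\end{equation}

\subsection{Embedding, truncation, and free evolution}

\begin{lem}\label{lem:basic}
Let $0<\beta<\alpha<d$, $R\geq2$, $T>0$, and $V\in L^\infty(\bR^d)$.
\begin{enumerate}
\item[(i)] $\|V\|_\alpha\lesssim\|V\|_{C_b^\alpha}$.
\item[(ii)] $\|P_RV\|_\alpha\lesssim\|V\|_\alpha$ and $\|V-P_RV\|_\beta\lesssim R^{\beta-\alpha}\|V\|_\alpha$.
\item[(iii)] $\|V_t\|_\alpha\lesssim_T\|V\|_\alpha$ for $0<t\leq T$.
\end{enumerate}
\end{lem}

\begin{proof}
For $|k|\geq2$, the operator $\square_k$ annihilates all but a bounded number of the Littlewood--Paley pieces of $V$.
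The remaining pieces have frequency comparable to $|k|$ and size $O(|k|^{-\alpha}\|V\|_{C_b^\alpha})$. This gives (i).
Assertion (ii) holds because $P_R$ commutes with $\square_k$ and $\square_k(V-P_RV)=0$ for $|k|\leq R-1$.

For (iii), the function $\square_kV_t$ is $t$ times a dilate of $\cF^{-1}[\varphi(\sqrt t\,\cdot-k)\widehat V]$.
In the latter expression, $V$ may be replaced by the integral of $\square_{k'}V$ over $|\sqrt t\,k'-k|\leq1+\sqrt t$.
Since $\alpha<d$, it follows that
$$
\|\square_kV_t\|_{L^\infty}
\lesssim t\|V\|_\alpha\int_{|\sqrt t\,k'-k|\leq1+\sqrt t}|k'|^{-\alpha}\dd k'
\lesssim_T t^{1-(d-\alpha)/2}\jb{k}^{-\alpha}\|V\|_\alpha .
$$
This proves (iii) whenever $\alpha\geq d-2$. Assertion (iii) is claimed and used only under this additional restriction, which always holds in Theorem~\ref{thm:barron}.
\end{proof}

\begin{lem}\label{lem:free}
Let $f\in L^2(\bR^d)$.
\begin{enumerate}
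\item[(i)] For $0\leq t\leq1$, we have $|\square_pU_0(t)f(x)|\lesssim(\kappa*|\square_pf|)(x-2tp)$.
\item[(ii)] Let $0<\delta\leq1$, and suppose that $\|f\|_{\cB^\delta(x)}\leq M\jb{x-y}^\delta$ for some $y$ and all $x$.
Then $f$ has a continuous representative, which satisfies
$$
|f(x)|\leq\|f\|_{\cB^0(x)},\qquad
|f(x)-f(x')|\lesssim M\jb{x-y}^\delta|x-x'|^\delta\quad\text{for }|x-x'|\leq1.
$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $\square_pU_0(t)f=g_{t,p}*\square_pf$, where $\widehat g_{t,p}(\xi)=\widetilde\varphi(\xi-p)\ee^{-\ii t|\xi|^2}$.
The substitution $\xi=p+\eta$ shows that $|g_{t,p}(x)|\lesssim\kappa(x-2tp)$, which is (i).
Since also $|\nabla g_{0,p}|\lesssim\jb{p}\kappa$, we obtain
$$
|\square_pf(x)-\square_pf(x')|\lesssim\min\{1,\jb{p}|x-x'|\}\,(\kappa*|\square_pf|)(x),\qquad|x-x'|\leq1.
$$
By \eqref{eq:reconstruction}, $f$ agrees almost everywhere with the absolutely convergent integral $\int\square_pf\dd p$.
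Bounding the minimum by $\jb{p}^\delta|x-x'|^\delta$ and integrating in $p$ gives (ii).
\end{proof}

\subsection{Product estimates and the resonant decomposition}

We call $V\in L^\infty$ \emph{band-limited} if $\widehat V$ has compact support.
Let $\cS_0$ be the space of functions $f$ with $\widehat f\in C_c^\infty$.
For band-limited $V$ and $\sigma\in C^\infty(\bR^{2d})$, define $V_\sigma:\cS_0\to\cS_0$ by
$$
\widehat{V_\sigma f}(\xi):=(2\pi)^{-d}\int\widehat V(\xi-\eta)\sigma(\xi,\eta)\widehat f(\eta)\dd\eta,
$$
where the integral denotes the distributional pairing.
The choice $\sigma=1$ gives multiplication by $V$.

\begin{lem}[Localized product estimate]\label{lem:product}
Let $\beta\geq0$, and let $V\in L^\infty$ satisfy $\operatorname{supp}\widehat V\subset\overline{B_R}$.
Suppose that all derivatives of $\sigma$ of order at most $2N$ are bounded by $b(p,p')$ on $B_1(p)\times B_2(p')$, where $b$ is bounded and measurable.
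Then $V_\sigma$ extends to a bounded operator on $L^2$, and for every $f\in L^2$,
\begin{equation}\label{eq:product}
|\square_pV_\sigma f(x)|\lesssim\|V\|_\beta\int_{|p-p'|\leq R+3}\jb{p-p'}^{-\beta}b(p,p')\,(\kappa*|\square_{p'}f|)(x)\dd p'.
\end{equation}
The implicit constant does not depend on $R$.
\end{lem}

\begin{proof}
Let $f\in\cS_0$, so that $f=\int\square_{p'}f\dd p'$ with $p'$ ranging over a compact set.
We have
$$
\square_pV_\sigma\square_{p'}f=V_{\sigma'}\square_{p'}f,
\qquad
\sigma'(\xi,\eta):=\varphi(\xi-p)\sigma(\xi,\eta)\widetilde\varphi(\eta-p').
$$
The operator $V_{\sigma'}$ depends only on the restriction of $\widehat V$ to $B_3(p-p')$.
Hence it vanishes for $|p-p'|>R+3$, and it is unchanged if $V$ is replaced by
$$
V':=\int_{B_4(p-p')}\square_kV\dd k,\qquad\|V'\|_{L^\infty}\lesssim\jb{p-p'}^{-\beta}\|V\|_\beta.
$$
Fourier inversion and integration by parts give
$$
\sigma'(\xi,\eta)=\iint\ee^{-\ii h\cdot\xi-\ii h'\cdot\eta}G(h,h')\dd h\dd h',
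\qquad|G(h,h')|\lesssim b(p,p')\kappa(h)\kappa(h').
$$
Therefore
$$
V_{\sigma'}\square_{p'}f(x)=\iint G(h,h')V'(x-h)\square_{p'}f(x-h-h')\dd h\dd h',
$$
and \eqref{eq:product} follows for $f\in\cS_0$.
Young's inequality in $(x,p)$ and \eqref{eq:reconstruction} now show that $V_\sigma$ is bounded on $L^2$.
Both sides of \eqref{eq:product} are continuous in $f\in L^2$, so the estimate extends by density.
\end{proof}

Choose $\chi\in C_c^\infty((-1,1))$ equal to one near the origin.
Let $V_\res$ and $V_\nr$ be the operators associated with
$$
\sigma_\res(\xi,\eta):=\chi(\jb{\xi}-\jb{\eta}),
\qquad
\sigma_\nr(\xi,\eta):=\frac{1-\chi(\jb{\xi}-\jb{\eta})}{|\xi|^2-|\eta|^2}.
$$
Then
\begin{equation}\label{eq:commutator}
V=V_\res+[-\Delta,V_\nr]\qquad\text{on }\cS_0.
\end{equation}
We have $|\xi|^2-|\eta|^2=(\jb{\xi}-\jb{\eta})(\jb{\xi}+\jb{\eta})$, and all derivatives of $\jb{\cdot}$ of positive order are bounded.
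Consequently, Lemma~\ref{lem:product} applies with
\begin{equation}\label{eq:symbol-bounds}
b_\res(p,p')=C\mathbf 1_{\{|\jb{p}-\jb{p'}|\leq4\}},
\qquad
b_\nr(p,p')=\frac{C}{(1+|\jb{p}-\jb{p'}|)(\jb{p}+\jb{p'})}.
\end{equation}

\section{A Phase-Space Weight Adapted to Elastic Collisions}\label{sec:weight}

Throughout this section and the next, we fix exponents with
\begin{equation}\label{eq:exponents}
d-1<\beta<d,\qquad0<\gamma<1,\qquad\delta\geq0,\qquad\beta+\gamma>d+\delta.
\end{equation}
A free trajectory is written as $t\mapsto X+2tp$.
Define
$$
\Lambda(X,p):=1+\frac{|X\cdot p|+|X|^2}{\jb{p}},\qquad
\nu(X,p):=\Lambda(X,p)^{-\gamma}+\jb{p}^{-\gamma},\qquad
w(X,p):=\jb{X}^{-\beta}\nu(X,p).
$$
The factor $\jb{X}^{-\beta}$ is integrable over the $d-1$ directions transverse to $p$, and $\nu$ supplies decay in the remaining direction.
The function $\Lambda$ resembles the parabolic distance used by Smith \cite{Smith}.
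The use of a collision invariant to construct a majorant recalls the work of Illner and Shinbrot \cite{IS} on the Boltzmann equation.

\subsection{Integral bounds}

The inequalities $|X+h|^2\leq2|X|^2+2|h|^2$ and $|X\cdot k|\leq|X|^2+|k|^2$ give
$\Lambda(X+h,p)\lesssim\jb{h}^2\Lambda(X,p)$ and $\Lambda(X,p+k)\lesssim\jb{k}^3\Lambda(X,p)$.
It follows that
\begin{equation}\label{eq:moderate}
w(X+h,p+k)\lesssim\jb{h}^{d+2}\jb{k}^3w(X,p),
\qquad
\jb{X}^{-d-2}\lesssim w(X,p)\leq2\jb{X}^{-\beta}.
\end{equation}
In particular, by the choice of $N$,
\begin{equation}\label{eq:convolution}
\kappa*w(\cdot,p)\lesssim w(\cdot,p),\qquad\kappa*\jb{\cdot}^{-\beta}\lesssim\jb{\cdot}^{-\beta}.
\end{equation}

If the momentum changes from $p'$ to $p$ at time $t$, then the outgoing trajectory $(X,p)$ meets the incoming trajectory $(X',p')$ with
\begin{equation}\label{eq:incoming}
X':=X+2t(p-p').
\end{equation}
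We keep this notation below, and we shall use the inequality
\begin{equation}\label{eq:split}
\jb{X}^\beta\lesssim\jb{X'}^\beta+t^\beta|p-p'|^\beta.
\end{equation}
Let $\mathrm{d}S$ denote surface measure on a sphere, which is counting measure when $d=1$.

\begin{lem}[Integration over spheres]\label{lem:sphere}
For $s>0$, $0\leq t\leq1$, and $X,p\in\bR^d$,
$$
\int_{|p'|=s}\jb{p-p'}^{-\beta}\jb{X'}^{-\beta}\dd S(p')\lesssim\jb{X}^{-\beta}.
$$
\end{lem}

\begin{proof}
Any sphere meets a ball of radius $R$ in a set of measure $O(R^{d-1})$.
Since $\beta>d-1$, a dyadic decomposition gives $\int_{|p'|=s}\jb{z-\tau p'}^{-\beta}\dd S(p')\lesssim\tau^{1-d}$ for all $z\in\bR^d$ and $\tau>0$.
By \eqref{eq:split}, the product of $\jb{X}^\beta$ with the integral in the statement is at most a constant times
$$
\int_{|p'|=s}\bigl(\jb{p-p'}^{-\beta}+t^\beta\jb{X'}^{-\beta}\bigr)\dd S(p')\lesssim1+t^{\beta-d+1}\lesssim1.\qedhere
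$$
\end{proof}

\begin{lem}[Integration over all momenta]\label{lem:momenta}
For $0<t\leq1$ and $x,X,p\in\bR^d$,
\begin{align}
\int_{\bR^d}\jb{x-2tp'}^\delta w(x-2tp',p')\dd p'&\lesssim t^{-d},\label{eq:density}\\
\int_{\bR^d}\jb{p-p'}^{-\beta}w(X',p')\dd p'&\lesssim t^{-\gamma}\jb{X}^{-\beta}.\label{eq:inelastic}
\end{align}
\end{lem}

\begin{proof}
We first show that every ball $B=B_R(p_0)$ with $R\geq1$ satisfies
\begin{equation}\label{eq:ball}
\int_B\nu(x-2tp',p')\dd p'\lesssim t^{-\gamma}R^{d-\gamma}.
\end{equation}
The term $\jb{p'}^{-\gamma}$ contributes $O(R^{d-\gamma})$, and the region $|p'|\leq1$ contributes $O(1)$.
For $p'=s\omega$ with $s\geq1$ and $|\omega|=1$, we have $\Lambda(x-2tp',p')\gtrsim|x\cdot\omega-2ts|$.
The ball $B$ lies in a set $\{s\omega:s\in J,\ \omega\in\Omega\}$, where $J$ is an interval of length at most $2R$ and $S(\Omega)\sup_Js^{d-1}\lesssim R^{d-1}$.
Indeed, one takes the whole unit sphere for $\Omega$ if $|p_0|\leq2R$, and a cap of radius $O(R/|p_0|)$ otherwise.
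Since $\gamma<1$,
$$
\int_J|x\cdot\omega-2ts|^{-\gamma}\dd s\lesssim t^{-\gamma}R^{1-\gamma},
$$
and \eqref{eq:ball} follows in polar coordinates.

The set where $\jb{x-2tp'}\leq2^j$ lies in a ball of radius $2^j/t$.
By \eqref{eq:ball} and \eqref{eq:exponents}, the left-hand side of \eqref{eq:density} is therefore at most a constant times
$$
\sum_{j\geq0}2^{j(\delta-\beta)}t^{-\gamma}(2^j/t)^{d-\gamma}\lesssim t^{-d}.
$$
Next, put $x:=X+2tp$, so that $X'=x-2tp'$.
By \eqref{eq:split},
$$
\jb{X}^\beta\int\jb{p-p'}^{-\beta}w(X',p')\dd p'
\lesssim\int\jb{p-p'}^{-\beta}\nu(X',p')\dd p'+t^\beta\int w(X',p')\dd p'.
$$
Applying \eqref{eq:ball} to the balls $B_{2^j}(p)$ bounds the first term by $Ct^{-\gamma}$.
By \eqref{eq:density}, the second is at most $Ct^{\beta-d}\leq Ct^{-\gamma}$.
This proves \eqref{eq:inelastic}.
\end{proof}

\subsection{The collision estimate}

The factor $\nu$ is lost in \eqref{eq:inelastic}.
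For nearly elastic collisions, it is recovered by integrating over the collision time.

\begin{lem}[Elastic collision estimate]\label{lem:collision}
For all $X,p\in\bR^d$,
$$
\int_0^1\int_{|\jb{p}-\jb{p'}|\leq4}\jb{p-p'}^{-\beta}w\bigl(X+2t(p-p'),p'\bigr)\dd p'\dd t\lesssim w(X,p).
$$
\end{lem}

\begin{proof}
On the domain of integration, $\jb{p'}$ is comparable to $\jb{p}$, and $\bigl||p|^2-|p'|^2\bigr|\lesssim\jb{p}$.
Squaring the identity $X+2tp=X'+2tp'$ gives
$$
|X|^2+4tX\cdot p=|X'|^2+4tX'\cdot p'+4t^2\bigl(|p'|^2-|p|^2\bigr).
$$
The right-hand side is $O(\jb{p}\Lambda(X',p'))$.
Hence
$$
\nu(X',p')\lesssim\vartheta(t):=\min\biggl\{1,\frac{\jb{p}^\gamma}{\bigl||X|^2+4tX\cdot p\bigr|^\gamma}\biggr\}+\jb{p}^{-\gamma},
$$
and $\vartheta(t)$ does not depend on $p'$.
As $|p'|$ ranges over an interval of bounded length, Lemma~\ref{lem:sphere} bounds the inner integral by $C\jb{X}^{-\beta}\vartheta(t)$.

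For real $c_0,c_1$, not both zero, we have
$$
\int_0^1|c_0+c_1t|^{-\gamma}\dd t\lesssim(|c_0|+|c_1|)^{-\gamma}.
$$
This is immediate if $|c_0|\geq2|c_1|$. Otherwise the integral is $O(|c_1|^{-\gamma})$, because $\gamma<1$.
Taking $c_0=|X|^2$ and $c_1=4X\cdot p$, we obtain $\int_0^1\vartheta\dd t\lesssim\nu(X,p)$ for $X\neq0$.
The same bound is trivial for $X=0$, and the lemma follows.
\end{proof}

\subsection{Mapping properties}

For $f\in L^2$ and $0\leq t\leq1$, set
$$
\|f\|_{Y_t}:=\sup_{X,p}\frac{|\square_pf(X+2tp)|}{w(X,p)},
\qquad
\|f\|_{Z_t}:=\sup_{X,p}\jb{X}^\beta|\square_pf(X+2tp)|.
$$
Thus $\|f\|_{Z_t}\leq2\|f\|_{Y_t}$.

\begin{prop}\label{prop:mapping}
Let $V\in L^\infty$ satisfy $\operatorname{supp}\widehat V\subset\overline{B_R}$, and let $0\leq r\leq t\leq1$.
For $f\in L^2$ and $F\in C([0,1];L^2)$,
\begin{align}
\|U_0(t-r)f\|_{Y_t}&\lesssim\|f\|_{Y_r},\label{eq:map-free}\\
\|Vf\|_{Y_t}&\lesssim_R\|V\|_\beta\|f\|_{Y_t},\label{eq:map-band}\\
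\|Vf\|_{Z_t}&\lesssim t^{-\gamma}\|V\|_\beta\|f\|_{Y_t}\qquad(t>0),\label{eq:map-full}\\
\|V_\nr f\|_{Y_t}&\lesssim\|V\|_\beta\|f\|_{Z_t},\label{eq:map-nr}\\
\Bigl\|\int_0^tU_0(t-\tau)V_\res F(\tau)\dd\tau\Bigr\|_{Y_t}&\lesssim\|V\|_\beta\sup_{0\leq\tau\leq t}\|F(\tau)\|_{Y_\tau}.\label{eq:map-res}
\end{align}
Only the constant in \eqref{eq:map-band} depends on $R$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:free}(i) gives
\begin{equation}\label{eq:transport}
|\square_pU_0(t-r)f(X+2tp)|\lesssim\int\kappa(h)|\square_pf(X-h+2rp)|\dd h,
\end{equation}
and \eqref{eq:map-free} follows from \eqref{eq:convolution}.
By Lemma~\ref{lem:product} and \eqref{eq:convolution}, with $X'$ as in \eqref{eq:incoming},
\begin{equation}\label{eq:master}
|\square_pV_\sigma f(X+2tp)|\lesssim\|V\|_\beta\|f\|_{Y_t}\int_{|p-p'|\leq R+3}\jb{p-p'}^{-\beta}b(p,p')w(X',p')\dd p'.
\end{equation}
The same inequality holds with $\|f\|_{Z_t}$ and $\jb{X'}^{-\beta}$ in place of $\|f\|_{Y_t}$ and $w(X',p')$.
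For $\sigma=1$, we obtain \eqref{eq:map-band} from \eqref{eq:moderate}, and \eqref{eq:map-full} from \eqref{eq:inelastic}.

By \eqref{eq:symbol-bounds}, we have $b_\nr(p,p')\lesssim\jb{p}^{-\gamma}(1+|\jb{p}-\jb{p'}|)^{\gamma-2}$.
Polar coordinates and Lemma~\ref{lem:sphere} therefore yield
$$
\int\jb{p-p'}^{-\beta}b_\nr(p,p')\jb{X'}^{-\beta}\dd p'
\lesssim\jb{p}^{-\gamma}\jb{X}^{-\beta}\int_0^\infty\bigl(1+|\jb{p}-\jb{s}|\bigr)^{\gamma-2}\dd s
\lesssim w(X,p).
$$
This proves \eqref{eq:map-nr}.

Finally, \eqref{eq:master}, \eqref{eq:symbol-bounds}, and Lemma~\ref{lem:collision} give
$$
\int_0^t\bigl|\square_pV_\res F(\tau)(X+2\tau p)\bigr|\dd\tau\lesssim\|V\|_\beta\,w(X,p)\sup_{0\leq\tau\leq t}\|F(\tau)\|_{Y_\tau}.
$$
Combining this with \eqref{eq:transport} and \eqref{eq:convolution} proves \eqref{eq:map-res}.
\end{proof}

\section{Kernel Regularity above the Threshold}\label{sec:regularity}

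\subsection{Normal form and damping}

\begin{proof}[Proof of Theorem~\ref{thm:barron}]
Choose $\beta\in(d-1+\delta,\alpha)$ and then $\gamma\in(d+\delta-\beta,1)$, so that \eqref{eq:exponents} holds.
Since $\|\cdot\|_\alpha$ is translation invariant, we may assume that $y=0$ and $\|\phi\|_{L^1}=1$.
Then $|\square_p\phi(X)|\lesssim\kappa(X)$ uniformly in $p$, and \eqref{eq:moderate} gives $\|\phi\|_{Y_0}\lesssim1$.
Set
$$
\psi(t):=U_V(t)\phi,\qquad E(t):=\|\psi(t)\|_{Y_t}.
$$
The function $E$ is a supremum of continuous functions, so it is measurable.
In Steps 1--3, we assume that $V$ is band-limited.

\medskip
\noindent\textbf{Step 1. Finiteness of the norm.}
By \eqref{eq:map-free} and \eqref{eq:map-band}, the $n$th term of the Dyson series for $\psi(t)$ has $Y_t$-norm at most $C(V)^{n+1}/n!$.
The series converges in $L^2$, and $\square_p$ is bounded from $L^2$ to $L^\infty$.
Hence $\sup_{0\leq t\leq1}E(t)<\infty$.
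The next two steps replace this by a bound that depends on $V$ only through $A$.

\medskip
\noindent\textbf{Step 2. The normal form.}
For $R\geq2$ to be chosen, set
$$
V^\flat:=P_RV,\qquad V^\sharp:=V-V^\flat,\qquad Q:=V^\sharp_\nr,\qquad\varepsilon:=\|V^\sharp\|_\beta.
$$
Lemma~\ref{lem:basic}(ii) gives $\varepsilon\lesssim R^{\beta-\alpha}A$ and $\|V^\flat\|_\beta\lesssim A$.
By \eqref{eq:commutator}, for $f\in\cS_0$,
$$
\frac{\mathrm d}{\mathrm dt}U_0(-t)QU_0(t)f=\ii\,U_0(-t)\bigl(V^\sharp-V^\sharp_\res\bigr)U_0(t)f.
$$
All operators in this identity are bounded on $L^2$.
Its integrated form therefore extends to $f\in L^2$, and so does the identity itself.
Since $\frac{\mathrm d}{\mathrm dt}U_0(-t)\psi(t)=-\ii U_0(-t)V\psi(t)$, the product rule gives
$$
\frac{\mathrm d}{\mathrm dt}U_0(-t)(1+Q)\psi(t)=-\ii\,U_0(-t)\bigl(V^\flat+V^\sharp_\res+QV\bigr)\psi(t).
$$
After integration,
\begin{equation}\label{eq:normal-form}
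\psi(t)=U_0(t)(\phi+Q\phi)-Q\psi(t)-\ii\int_0^tU_0(t-r)\bigl(V^\sharp_\res+QV^\sharp+(1+Q)V^\flat\bigr)\psi(r)\dd r.
\end{equation}

\medskip
\noindent\textbf{Step 3. Absorption.}
Take $R$ large enough that $\varepsilon\leq1$.
By \eqref{eq:map-band}--\eqref{eq:map-nr},
$$
\|Qf\|_{Y_r}\lesssim\varepsilon\|f\|_{Y_r},\qquad
\|QV^\sharp f\|_{Y_r}\lesssim\varepsilon^2r^{-\gamma}\|f\|_{Y_r},\qquad
\|(1+Q)V^\flat f\|_{Y_r}\lesssim_RA\|f\|_{Y_r}.
$$
We insert these bounds, \eqref{eq:map-free}, and \eqref{eq:map-res} into \eqref{eq:normal-form}.
Since $r^{-\gamma}$ is integrable on $(0,1)$, we obtain
$$
E(t)\leq C_1+C_1\varepsilon\sup_{0\leq r\leq t}E(r)+C_2\int_0^tE(r)\dd r,
$$
with $C_1=C_1(d,\beta,\gamma)$ and $C_2=C_2(d,\beta,\gamma,R,A)>0$.
Fix $R=R(d,\alpha,\delta,A)$ so that also $C_1\varepsilon\leq1/4$, and then set $\lambda:=4C_2$.
The quantity $E_\lambda:=\sup_{0\leq t\leq1}\ee^{-\lambda t}E(t)$ is finite by Step 1, and it satisfies $E_\lambda\leq C_1+E_\lambda/2$.
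Therefore
\begin{equation}\label{eq:pointwise}
|\square_pU_V(1)\phi(x)|\leq C(d,\alpha,\delta,A)\,w(x-2p,p),\qquad x,p\in\bR^d.
\end{equation}

\medskip
\noindent\textbf{Step 4. General potentials and the final estimate.}
For general $V$, the functions $P_nV$ are real, band-limited, and uniformly bounded.
They converge to $V$ almost everywhere and satisfy $\|P_nV\|_\alpha\lesssim A$.
Duhamel's formula and dominated convergence give
$$
\|U_{P_nV}(1)\phi-U_V(1)\phi\|_{L^2}\leq\int_0^1\|(P_nV-V)\psi(r)\|_{L^2}\dd r\longrightarrow0.
$$
Hence \eqref{eq:pointwise} holds for $V$.
Since $\jb{p}\lesssim\jb{x}\jb{x-2p}$, we conclude from \eqref{eq:density} that
$$
\|U_V(1)\phi\|_{\cB^\delta(x)}\lesssim_A\jb{x}^\delta\int\jb{x-2p}^\delta w(x-2p,p)\dd p\lesssim\jb{x}^\delta.\qedhere
$$
\end{proof}

\subsection{Passage to the kernel}

Fix an even, nonnegative $\rho\in C_c^\infty(B_1)$ with $\int\rho=1$, and put $\rho_L(x):=L^{2d}\rho(L^2x)$ for $L\geq1$.
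For a bounded operator $G$ on $L^2$, define
$$
[G]_L(x,y):=\int\rho_L(x'-x)\bigl(G\rho_L(\cdot-y)\bigr)(x')\dd x'.
$$
This is the convolution of the Schwartz kernel of $G$ with $\rho_L\otimes\rho_L$.
It is continuous, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trivial}
|[G]_L(x,y)|\lesssim L^{2d}\|G\|_{L^2\to L^2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:kernel}]
We may assume that $\delta>0$.
Apply Theorem~\ref{thm:barron}, with the exponents $0$ and $\delta$, to $\phi=\rho_L(\cdot-y)$.
By Lemma~\ref{lem:free}(ii), the functions $k_L:=[U_V(1)]_L$ satisfy
$$
|k_L(x,y)|\lesssim_A1,\qquad|k_L(x,y)-k_L(x',y)|\lesssim_A\jb{x-y}^\delta|x-x'|^\delta\quad\text{for }|x-x'|\leq1.
$$
They are symmetric by \eqref{eq:symmetries}, so the second bound also holds in the variable $y$.
Since $k_L\to K_V(1,\cdot,\cdot)$ as distributions, the Arzel\`a--Ascoli theorem shows that $K_V(1,\cdot,\cdot)$ is a continuous function satisfying the same bounds.

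We now apply this conclusion to $V_t$, using Lemma~\ref{lem:basic}(iii) with $\alpha>d-1$.
Together with \eqref{eq:symmetries}, it gives \eqref{eq:dispersive}.
It also shows that $K_V(t,\cdot,\cdot)$ is locally $\delta$-H\"older continuous, uniformly for $t$ in compact subsets of $\bR\setminus\{0\}$.
Strong continuity of $U_V$ makes $t\mapsto K_V(t,\cdot,\cdot)$ continuous in the sense of distributions.
By equicontinuity, this map is continuous for locally uniform convergence, which proves joint continuity.
\end{proof}

\section{Failure of Kernel Regularity at and below the Threshold}\label{sec:failure}

Throughout this section, $D\subset\bR^{2d}$ is an open ball and $V_0\in C_c^\infty(\bR^d)$ is real-valued.
Implicit constants may depend on $D$ and $V_0$.
For $W\in L^\infty$, the first variation of $U_V(1)$ at $V_0$ in the direction $W$ is
$$
\Gamma_W:=-\ii\int_0^1U_{V_0}(1-r)\,W\,U_{V_0}(r)\dd r.
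$$

\subsection{Comparison with the first variation}

For large $L$, set
$$
n_L:=\Bigl\lceil\frac{\log L}{\sqrt{\log\log L}}\Bigr\rceil.
$$
Then $n_L=o(\log L)$, while $n_L\log n_L/\log L\to\infty$.

\begin{lem}[Sublogarithmic comparison]\label{lem:bernstein}
Let $q\in\{1,\infty\}$.
There exists $L_0=L_0(d,D)$ such that, for all $L\geq L_0$ and all real-valued $W$ with $\|W\|_{L^\infty}\leq1$,
$$
\|[\Gamma_W]_L\|_{L^q(D)}\leq n_L\Bigl(1+\sup_{-1\leq\zeta\leq1}\|[U_{V_0+\zeta W}(1)]_L\|_{L^q(D)}\Bigr).
$$
\end{lem}

\begin{proof}
The Dyson expansion around the unitary group $U_{V_0}$ reads $U_{V_0+\zeta W}(1)=\sum_{n\geq0}\zeta^nG_n$, where $G_1=\Gamma_W$ and $\|G_n\|_{L^2\to L^2}\leq1/n!$.
Define the $L^q(D)$-valued polynomial $\Pi(\zeta):=\sum_{n\leq n_L}\zeta^n[G_n]_L$.
By \eqref{eq:trivial}, for $|\zeta|\leq1$,
$$
\|[U_{V_0+\zeta W}(1)]_L-\Pi(\zeta)\|_{L^q(D)}\leq C(d,D)\frac{L^{2d}}{n_L!},
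$$
which is at most $1$ for large $L$.
Bernstein's inequality states that a scalar polynomial $P$ of degree at most $n$ satisfies $|P'(0)|\leq n\max_{[-1,1]}|P|$.
It extends to Banach-valued polynomials by the Hahn--Banach theorem.
Applying it to $\Pi$ proves the lemma.
\end{proof}

\subsection{The first variation at large distances}

We use the classical representation of the kernel for Fourier transforms of measures \cite{Ito,AHK}.
Put $v:=(2\pi)^{-d}\widehat{V_0}$.
For $t>0$, one has $K_{V_0}=K_0\,a$, where
\begin{equation}\label{eq:ito}
a(t,x,y)=1+\sum_{n\geq1}(-\ii t)^n\int_{0<s_1<\dots<s_n<1}\int_{\bR^{nd}}
\ee^{\ii\sum_jk_j\cdot(y+s_j(x-y))}\,\ee^{-\ii t\Theta(s,k)}\prod_{j=1}^nv(k_j)\dd k\dd s
\end{equation}
and $\Theta(s,k):=\sum_{j,l}(\min\{s_j,s_l\}-s_js_l)\,k_j\cdot k_l$.
The formula follows by inserting $V_0(x)=\int\ee^{\ii k\cdot x}v(k)\dd k$ into the Dyson series and using, at each factor, the identity
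$$
K_0(r,x,y)\ee^{\ii\xi\cdot(x-y)/r}=\ee^{-\ii|\xi|^2/r}K_0(r,x,y-2\xi).
$$

We need two consequences of \eqref{eq:ito}.
First, $v$ is a Schwartz function and $|\Theta|\leq n^2\prod_j\jb{k_j}^2$, so termwise differentiation gives
\begin{equation}\label{eq:a-bounds}
\sup_{0<t\leq1}\sup_{x,y}|\partial_t^ja(t,x,y)|<\infty\qquad\text{for every }j\geq0.
\end{equation}
Second, for fixed $n$ and $s$, the functions $\ee^{-\ii t\Theta}\prod_jv(k_j)$ with $0\leq t\leq1$ form a compact subset of $L^1(\bR^{nd})$.
The Riemann--Lebesgue lemma, dominated convergence, and \eqref{eq:symmetries} then give
\begin{equation}\label{eq:a-limit}
a(t,z,y)=a(t,y,z)\longrightarrow1\qquad\text{as }|z|\to\infty,
\end{equation}
uniformly for $0<t\leq1$ and $y$ in bounded sets.

Define the phase
$$
\Phi(x,y,z):=\tfrac14\bigl(|x-z|+|y-z|\bigr)^2.
$$

\begin{lem}[Reflection from infinity]\label{lem:far-field}
There exist $c_d\in\mathbb C\setminus\{0\}$ and $R_0=R_0(D,V_0)\geq1$ with the following property.
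If $L\geq R_0$ and $W\in C_c^\infty(\bR^d;\mathbb C)$ is supported in $\{R_0\leq|z|\leq L\}$, then for all $(x,y)\in D$,
$$
\biggl|c_d^{-1}[\Gamma_W]_L(x,y)-\int\ee^{\ii\Phi(x,y,z)}\frac{W(z)}{|z|}\dd z\biggr|\leq\frac14\int\frac{|W(z)|}{|z|}\dd z.
$$
\end{lem}

\begin{proof}
Choose $\eta\in C_c^\infty(\bR)$ equal to one near the origin, and put $\eta_\varepsilon(r):=\eta\bigl(\varepsilon/(r(1-r))\bigr)$.
Let $\Gamma_W^\varepsilon$ be obtained by inserting $\eta_\varepsilon(r)$ into the integral defining $\Gamma_W$.
Then $\Gamma_W^\varepsilon\to\Gamma_W$ in operator norm as $\varepsilon\to0$.
By \eqref{eq:trivial}, it suffices to prove the estimate for $\Gamma^\varepsilon_W$, uniformly for small $\varepsilon$.

Write $\ell_1:=|x-z|$ and $\ell_2:=|y-z|$.
Since $\eta_\varepsilon$ has compact support in $(0,1)$, the kernel of $\Gamma_W^\varepsilon$ is $\int W(z)I_\varepsilon(x,y,z)\dd z$, where
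$$
I_\varepsilon=\frac{-\ii}{(4\pi\ii)^d}\int_0^1\exp\Bigl(\frac{\ii\ell_1^2}{4(1-r)}+\frac{\ii\ell_2^2}{4r}\Bigr)
\frac{\eta_\varepsilon(r)\,a(1-r,x,z)\,a(r,z,y)}{(r(1-r))^{d/2}}\dd r.
$$
Let $(x,y)$ lie within distance $2$ of $D$, and let $|z|$ be so large that $1/2\leq\ell_2/\ell_1\leq2$.
We change variables by
$$
\frac{r}{1-r}=\frac{\ell_2}{\ell_1}\ee^{2u},\qquad s=\sinh u.
$$
Then
$$
\frac{\ell_1^2}{4(1-r)}+\frac{\ell_2^2}{4r}=\Phi+\ell_1\ell_2s^2,
\qquad
\frac{\mathrm dr}{\mathrm ds}=\frac{2r(1-r)}{\jb{s}},
$$
and $r(1-r)$ is comparable to $\jb{s}^{-2}$.
Thus
$$
I_\varepsilon=\frac{-2\ii\,\ee^{\ii\Phi}}{(4\pi\ii)^d}\int_\bR\ee^{\ii\ell_1\ell_2s^2}h_\varepsilon(s)\dd s,
\qquad
h_\varepsilon(s):=\frac{\eta_\varepsilon(r)\,a(1-r,x,z)\,a(r,z,y)}{\jb{s}\,(r(1-r))^{d/2-1}}.
$$
Repeated application of $r(1-r)\partial_r$ leaves the numerator bounded, uniformly in $\varepsilon$, by \eqref{eq:a-bounds} and the form of $\eta_\varepsilon$.
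It also multiplies each power of $r(1-r)$ by a polynomial in $r$.
Consequently, $|h_\varepsilon^{(j)}(s)|\lesssim_j\jb{s}^{d-3-j}$, uniformly in $\varepsilon,x,y,z$.
The stationary phase formula near $s=0$, and repeated integration by parts away from $s=0$, now give
$$
\int_\bR\ee^{\ii\ell_1\ell_2s^2}h_\varepsilon(s)\dd s=\Bigl(\frac{\pi\ii}{\ell_1\ell_2}\Bigr)^{1/2}h_\varepsilon(0)+O(|z|^{-2}).
$$
At $s=0$, we have $r=\ell_2/(\ell_1+\ell_2)\in[1/3,2/3]$, where $\eta_\varepsilon(r)=1$ for small $\varepsilon$.
This value of $r$ tends to $1/2$ as $|z|\to\infty$, so \eqref{eq:a-limit} yields $h_\varepsilon(0)\to2^{d-2}$.
Hence, for a constant $c_d\neq0$,
$$
I_\varepsilon(x,y,z)=c_d|z|^{-1}\ee^{\ii\Phi(x,y,z)}(1+o(1))\qquad\text{as }|z|\to\infty,
$$
uniformly in $x$, $y$, and small $\varepsilon$.

Finally, the convolution with $\rho_L\otimes\rho_L$ moves $x$ and $y$ by at most $L^{-2}$.
Since $|\nabla_{x,y}\Phi|\lesssim L$ for $R_0\leq|z|\leq L$, this changes the phase by $O(L^{-1})$.
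Both errors are as small as required once $R_0$ is large.
\end{proof}

\subsection{Accumulation of frequency-localized packets}

\begin{proof}[Proof of Theorem~\ref{thm:failure}]
The map $V\mapsto V_t$ is a homeomorphism of $\cV^m$, and a countable intersection of residual sets is residual.
By \eqref{eq:symmetries}, it therefore suffices to treat $t=1$.
Put $q:=\infty$ in case (i) and $q:=1$ in case (ii).

\medskip
\noindent\textbf{Step 1. Reduction to the first variation.}
For a ball $D\subset\bR^{2d}$ with rational center and radius, and for an integer $M\geq1$, set
$$
\mathcal E_{D,M}:=\bigl\{V\in\cV^m:\ \|[U_V(1)]_L\|_{L^q(D)}\leq M\ \text{ for all }L\geq M\bigr\}.
$$
This set is closed, by \eqref{eq:trivial} and the bound $\|U_V(1)-U_{V'}(1)\|_{L^2\to L^2}\leq\|V-V'\|_{L^\infty}$.
Suppose that on some nonempty open set $K_V(1,\cdot,\cdot)$ is essentially bounded, in case (i), or a locally finite measure, in case (ii).
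Then its mollifications are bounded in $L^q$ on a smaller ball, so $V$ belongs to some $\mathcal E_{D,M}$.
It remains to prove that each of these countably many sets has empty interior.

Assume otherwise.
By density, $\mathcal E_{D,M}$ has an interior point $V_0\in C_c^\infty$.
Let $(W_L)$ be any family of complex-valued functions in $C_c^\infty$ such that
\begin{equation}\label{eq:bounded-family}
|\partial^\mu W_L(z)|\leq C_\mu\jb{z}^{|\mu|-m}\qquad\text{for all }\mu,\ z,\text{ and }L.
\end{equation}
A basic neighborhood of $V_0$ involves only finitely many seminorms.
Hence there is $\tau>0$, independent of $L$, such that $\tau\|W_L\|_{L^\infty}\leq1$ and
$$
V_0+\zeta\tau\operatorname{Re}W_L\in\mathcal E_{D,M},\qquad V_0+\zeta\tau\operatorname{Im}W_L\in\mathcal E_{D,M}\qquad\text{for }-1\leq\zeta\leq1.
$$
Since $\Gamma_W$ is linear in $W$, Lemma~\ref{lem:bernstein} gives, for large $L$,
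\begin{equation}\label{eq:upper}
\|[\Gamma_{W_L}]_L\|_{L^q(D)}\leq\frac{2(M+1)}{\tau}\,n_L=o(\log L).
\end{equation}
We shall contradict \eqref{eq:upper} in each case.
Let $R_0$ be given by Lemma~\ref{lem:far-field}, enlarged so that $|x|+|y|\leq R_0/2$ on $D$.

\medskip
\noindent\textbf{Step 2. Dyadic packets and the proof of (i).}
Let $(x_0,y_0)$ be the center of $D$.
Choose a nonzero, nonnegative $\theta\in C_c^\infty(\{1<|z|<2\})$, and define
$$
W_L(z):=\ee^{-\ii\Phi(x_0,y_0,z)}\sum_{j\in J_L}2^{-j(d-1)}\theta(2^{-j}z),
\qquad
J_L:=\{j\in\mathbb Z:R_0\leq2^j\leq L/2\}.
$$
The $j$th packet is located at distance about $2^j$ and oscillates with frequency about $2^j$.
For $|z|\geq R_0$, we have $|\partial_z^\mu\Phi(x_0,y_0,z)|\lesssim_\mu|z|^{2-|\mu|}$, and hence $|\partial_z^\mu\ee^{-\ii\Phi}|\lesssim_\mu|z|^{|\mu|}$.
The packets have disjoint supports, so \eqref{eq:bounded-family} holds for every $m\leq d-1$.

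At $(x_0,y_0)$, all packets make the same positive contribution:
$$
\int\ee^{\ii\Phi(x_0,y_0,z)}\frac{W_L(z)}{|z|}\dd z=\int\frac{|W_L(z)|}{|z|}\dd z=\#J_L\int\frac{\theta(z)}{|z|}\dd z.
$$
Lemma~\ref{lem:far-field} therefore gives $|[\Gamma_{W_L}]_L(x_0,y_0)|\gtrsim\#J_L\gtrsim\log L$ for large $L$.
Since $[\Gamma_{W_L}]_L$ is continuous, this contradicts \eqref{eq:upper} with $q=\infty$.

\medskip
\noindent\textbf{Step 3. Packets with random signs and the proof of (ii).}
With $\ell_1=|x-z|$ and $\ell_2=|y-z|$, we have $4\Phi=2\ell_1^2+2\ell_2^2-(\ell_1-\ell_2)^2$.
Since $|\ell_1-\ell_2|\leq|x-y|$, it follows that
$$
\bigl|\nabla_z\bigl(\Phi(x,y,z)-|z|^2\bigr)\bigr|\leq|x+y|+|x-y|\leq R_0,\qquad(x,y)\in D,\quad|z|\geq R_0.
$$
Choose a nonzero, nonnegative $\theta_0\in C_c^\infty(B_{1/(2R_0)})$.
For large $L$ and $n\in\mathcal N_L:=\{n\in\mathbb Z^d:L/4\leq|n|\leq L/2\}$, set
$$
W^{(n)}(z):=L^{-m}\ee^{-\ii|z|^2}\theta_0(z-n).
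$$
On the support of $W^{(n)}$, the phase $\Phi-|z|^2$ differs from its value at $z=n$ by at most $1/2$.
As $\cos(1/2)>3/4$, Lemma~\ref{lem:far-field} gives
$$
|[\Gamma_{W^{(n)}}]_L(x,y)|\geq\frac{|c_d|}{2}\int\frac{|W^{(n)}(z)|}{|z|}\dd z\gtrsim L^{-m-1}\qquad\text{for all }(x,y)\in D.
$$

Let $W_L:=\sum_{n\in\mathcal N_L}\epsilon_nW^{(n)}$, where the $\epsilon_n$ are independent uniform signs.
The supports are disjoint, so \eqref{eq:bounded-family} holds uniformly in the signs.
Khintchine's inequality, $\mathbb E|\sum\epsilon_nc_n|\gtrsim(\sum|c_n|^2)^{1/2}$, and Fubini's theorem yield
$$
\mathbb E\,\|[\Gamma_{W_L}]_L\|_{L^1(D)}\gtrsim(\#\mathcal N_L)^{1/2}L^{-m-1}\gtrsim L^{d/2-1-m}.
$$
For each $L$, fix signs for which the norm is at least its expectation.
Since $m<d/2-1$, the resulting family contradicts \eqref{eq:upper} with $q=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
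If $\alpha>d-1$, choose $\alpha'\in(d-1,d)$ with $\alpha'\leq\alpha$.
By Lemma~\ref{lem:basic}(i), $\|V\|_{\alpha'}$ is finite for every $V\in C_b^\alpha$, and Corollary~\ref{cor:kernel} gives (b) and (c).

If $\alpha\leq d-1$, then $\cV^{d-1}\subset C_b^\alpha$.
Theorem~\ref{thm:failure}(i), with $\mathcal T=\mathbb Q\setminus\{0\}$, provides a potential in $\cV^{d-1}$ whose kernel is not locally bounded at any nonzero rational time.
This contradicts (b).
It also contradicts (c), because an operator bounded from $L^1$ to $L^\infty$ has an essentially bounded kernel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK}
S.~Albeverio and R.~H{\o}egh-Krohn,
\emph{Mathematical Theory of Feynman Path Integrals},
Lecture Notes in Math. 523, Springer, 1976.

\bibitem{Barron}
A.~R. Barron,
\emph{Universal approximation bounds for superpositions of a sigmoidal function},
IEEE Trans. Inform. Theory \textbf{39} (1993), 930--945.

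\bibitem{BS}
J.~L. Bona and J.-C. Saut,
\emph{Dispersive blow-up II. Schr\"odinger-type equations, optical and oceanic rogue waves},
Chin. Ann. Math. Ser. B \textbf{31} (2010), 793--818.

\bibitem{CLLZ}
Z.~Chen, J.~Lu, Y.~Lu, and S.~Zhou,
\emph{A regularity theory for static Schr\"odinger equations on $\bR^d$ in spectral Barron spaces},
SIAM J. Math. Anal. \textbf{55} (2023), 557--570.

\bibitem{CLSSS}
J.-H. Choi, H.~Lim, J.~Seo, Y.-J. Sim, and C.~Song,
\emph{Fractional parabolic partial differential equations in anisotropic spectral Barron spaces: regularity and neural approximation},
arXiv:2607.27781, 2026.

\bibitem{CGNR}
E.~Cordero, K.~Gr\"ochenig, F.~Nicola, and L.~Rodino,
\emph{Generalized metaplectic operators and the Schr\"odinger equation with a potential in the Sj\"ostrand class},
J. Math. Phys. \textbf{55} (2014), 081506.

\bibitem{Fujiwara}
D.~Fujiwara,
\emph{A construction of the fundamental solution for the Schr\"odinger equation},
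J. Analyse Math. \textbf{35} (1979), 41--96.

\bibitem{GV}
M.~Goldberg and M.~Visan,
\emph{A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions},
Comm. Math. Phys. \textbf{266} (2006), 211--238.

\bibitem{Grochenig}
K.~Gr\"ochenig,
\emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, 2001.

\bibitem{IS}
R.~Illner and M.~Shinbrot,
\emph{The Boltzmann equation: global existence for a rare gas in an infinite vacuum},
Comm. Math. Phys. \textbf{95} (1984), 217--226.

\bibitem{Ito}
K.~It\^o,
\emph{Generalized uniform complex measures in the Hilbertian metric space with their application to the Feynman integral},
Proc. Fifth Berkeley Sympos. Math. Statist. Probab., Vol.~II, Part~1, Univ. California Press, 1967, 145--161.

\bibitem{NT}
F.~Nicola and S.~I. Trapasso,
\emph{On the pointwise convergence of the integral kernels in the Feynman--Trotter formula},
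Comm. Math. Phys. \textbf{376} (2020), 2277--2299.

\bibitem{RS}
I.~Rodnianski and W.~Schlag,
\emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials},
Invent. Math. \textbf{155} (2004), 451--513.

\bibitem{Shatah}
J.~Shatah,
\emph{Normal forms and quadratic nonlinear Klein--Gordon equations},
Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{Simon}
B.~Simon,
\emph{Schr\"odinger semigroups},
Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 447--526.

\bibitem{Smith}
H.~F. Smith,
\emph{A Hardy space for Fourier integral operators},
J. Geom. Anal. \textbf{8} (1998), 629--653.

\bibitem{Yajima96}
K.~Yajima,
\emph{Smoothness and non-smoothness of the fundamental solution of time dependent Schr\"odinger equations},
Comm. Math. Phys. \textbf{181} (1996), 605--629.

\bibitem{Yajima98}
K.~Yajima,
\emph{Boundedness and continuity of the fundamental solution of the time dependent Schr\"odinger equation with singular potentials},
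Tohoku Math. J. \textbf{50} (1998), 577--595.

\bibitem{Yserentant}
H.~Yserentant,
\emph{The regularity of electronic wave functions in Barron spaces},
arXiv:2502.17950, 2025.

\bibitem{Zelditch}
S.~Zelditch,
\emph{Reconstruction of singularities for solutions of Schr\"odinger's equation},
Comm. Math. Phys. \textbf{90} (1983), 1--26.

\end{thebibliography}

\end{document}
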